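\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rO}{\mathrm{O}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Relations and isogenies on powers of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin showed that the ring generated by divisors and diagonals on the powers of a $K3$ surface $S$ injects into cohomology exactly when $S$ is finite-dimensional. We give a presentation of this ring for every $S$, depending on a single invariant. It follows that one new relation on few enough factors already forces injectivity. For elliptic $S$ we enlarge the ring by isogenies, after proving that an isogeny is determined by its cohomology class.
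\end{abstract}
\maketitle

\section*{Introduction}

\noindent Consider a projective $K3$ surface $S$ of Picard rank $\rho$ over an algebraically closed field, and put $b=22-\rho$. Divisors on $S$ and the diagonal of $S\times S$ generate, by pull-back, a subalgebra $R(S^n)$ of the rational Chow ring $\CH(S^n)$. The following is Conjecture~1.6 of Voisin \cite{Voi08}.

\subsection*{Conjecture} --- \textit{The ring $R(S^n)$ injects into cohomology for every $n$.}

\medskip
Voisin proved this for $n\le 2b+1$, using the relations of Beauville and Voisin \cite{BV04}. Yin \cite{Yin15} showed that the full statement is equivalent to the finite-dimensionality of the motive of $S$ \cite{Kim05}. His theorem has since been adapted to cubic hypersurfaces \cite{FLV21}, and its application to Hilbert schemes has been made unconditional \cite{MN22}. Finite-dimensionality is known in a growing number of cases (see \cite{FF26}), but it is open in general. The recently announced algebraicity of the Kuga--Satake correspondence \cite{OAI26} is a statement modulo homological equivalence.

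We strengthen Yin's theorem in two directions. The first is to describe $R(S^n)$ with no hypothesis on $S$. For $d$ even, let $B_d$ be the $\Q$-vector space based on the partitions of $\{1,\dots,d\}$ into pairs. As an $\fS_d$-module it is the sum of the irreducible modules $V_{2\nu}$, where $\nu$ runs through the partitions of $d/2$ and $2\nu$ is obtained by doubling each row. Sending a pair $\{i,j\}$ to the transcendental part $\tau_{i,j}$ of the diagonal gives a map $B_d\to R(S^d)$. Call its kernel $K_d$.

\subsection*{Theorem~1} --- \textit{For every $S$ there is a unique $\mu\in\{0,1,\dots,\infty\}$ such that, for all $d$, the space $K_d$ is the sum of those $V_{2\nu}$ for which $\nu$ contains the rectangle with $b+2\mu+1$ rows and $\mu+1$ columns.}

\textit{If $\mu=\infty$, the Beauville--Voisin relations generate all relations in all the rings $R(S^n)$. If $\mu<\infty$, one further relation on $(b+2\mu+1)(2\mu+2)$ factors is needed, up to pull-back and permutation. The motive of $S$ is Schur-finite if and only if $\mu<\infty$. It is finite-dimensional if and only if $\mu=0$, if and only if the conjecture holds for $S$.}

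\medskip
The last sentence is Yin's theorem. His hypothesis is one particular relation on $2b+2$ factors, and it can now be relaxed.

\subsection*{Corollary} --- \textit{The conjecture for $S$ is equivalent to each of the following conditions.}
\begin{itemize}
\item[(a)] \textit{For some $n\le 4b+11$, there is a relation in $R(S^n)$ that does not follow from those of Beauville and Voisin.}
\item[(b)] \textit{The transcendental motive of $S$ is killed by a Schur functor $\mathsf S_\lambda$ with $\lambda_{b+3}\le 2$.}
\end{itemize}

\medskip
The algebra behind Theorem~1 is Coulembier's classification of the tensor ideals in Deligne's orthogonal category \cite{Cou18}. We derive what we need directly from the eigenvalue formula of Hanlon and Wales \cite{HW89}, which is also Yin's tool.

The second direction, which takes most of the note, is to enlarge the ring. Here the ground field is $\C$. A Fourier--Mukai equivalence $\Phi\colon D^b(X,\alpha)\to D^b(X',\alpha')$ of twisted $K3$ surfaces induces an isomorphism $\Phi_t\in\CH^2(X\times X')$ of transcendental motives. An \emph{isogeny} is a composition of such correspondences, where the Brauer class may change from one step to the next. Huybrechts \cite{Huy19}, refining Buskin \cite{Bus19}, showed that every rational Hodge isometry of transcendental cohomology lifts to an isogeny. The lift involves many choices.

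Let $\tR(S^n)\supset R(S^n)$ be generated by the pull-backs of divisors and of all isogenies from $S$ to itself that have finite order on the transcendental cohomology $T(S)$. This ring contains the graphs of all automorphisms, and $\Phi_t$ for all autoequivalences $\Phi$, twisted or not. Unless $S$ has complex multiplication, it contains every isogeny from $S$ to itself.

\subsection*{Theorem~2} --- \textit{Let $S$ be a complex projective $K3$ surface with an elliptic fibration, not necessarily with a section. For example, take any $S$ with $\rho\ge5$.}
\begin{itemize}
\item[(i)] \textit{An isogeny from $S$ to itself is determined, modulo rational equivalence, by its action on $T(S)$.}
\item[(ii)] \textit{The ring $\tR(S^n)$ injects into cohomology for every $n$ if and only if $S$ is finite-dimensional.}
\end{itemize}

\medskip
Part (i) is a case of Bloch's conjecture, and does not assume finite-dimensionality. Earlier results treat symplectic automorphisms of finite order \cite{Voi12,Huy12}, cohomologically trivial autoequivalences \cite{Huy10}, and (anti-)symplectic autoequivalences of $D^b(S)$ for $\rho\ge3$ and in some cases of smaller rank \cite{LYZ,CL26}. These all stay within one derived category. The new point is to control the changes of Brauer class. We show that they generate a projective action of the whole rational orthogonal group of the Mukai lattice on the groups of zero-cycles. The relations of that group are supplied by elliptic fibrations.

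We do not prove that $\mu=0$ for all $S$, nor do we remove the elliptic fibration from Theorem~2.

\subsection*{Notation and conventions} --- Chow groups and $T(S)$ have rational coefficients. The box $(i,j)$ of a partition lies in row $i$ and column $j$. Twisted $K3$ surfaces are complex and projective.

\section{Preliminaries}

\subsection{The ring $R(S^n)$}\label{s:ring} --- Let $o$ be the Beauville--Voisin class and $\{l^s\}$ an orthogonal basis of $\NS(S)_\Q$. Set $q_s=\deg(l^s\cdot l^s)$ and
\[
\tau=[\Delta]-o_1-o_2-\sum_s l^s_1l^s_2/q_s ,
\]
where subscripts indicate pull-backs. This projector defines the transcendental motive $t(S)$. By \cite{BV04}, in the form given in \cite{Yin15}, Lemma~1.3, we have
\begin{equation}\label{e:bv}
\begin{gathered}
o_i^2=o_il^s_i=o_i\tau_{i,j}=l^s_i\tau_{i,j}=0,\qquad l^r_il^s_i=\delta_{rs}q_so_i,\\
\tau_{i,j}^2=b\,o_io_j,\qquad \tau_{i,j}\tau_{i,k}=o_i\tau_{j,k}.
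\end{gathered}
\end{equation}
These reduce any polynomial to a combination of monomials in which no index is repeated.

Apply in each factor one of the projectors of the decomposition of $[\Delta]$ above. This separates the monomials according to which indices carry $1$, $o$, a given $l^s$, or $\tau$. Exterior multiplication by $1$, $o$ or $l^s$ is injective on Chow groups. Hence $R(S^n)$ is a direct sum of copies of the spaces $B_d/K_d$ with $d\le n$, and its relations are generated by \eqref{e:bv} and the $K_d$.

\subsection{Matchings}\label{s:match} --- Give $B_d$ the inner product for which its basis is orthonormal. Let $G_d(x)$ be the operator whose matrix entry at two matchings is $x^c$, where $c$ is the number of cycles in their union. Let $\iota\colon B_{d-2}\to B_d$ add the pair $\{d-1,d\}$. We use two known facts.

First, by \cite{HW89}, Theorem~3.1, the operator $G_d(x)$ acts on $V_{2\nu}$ by
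\begin{equation}\label{e:hw}
h_\nu(x)=\prod_{(i,j)\in\nu}(x+2j-i-1).
\end{equation}
Second, if $\nu'$ is $\nu$ with one box added, then the component $V_{2\nu}\to V_{2\nu'}$ of $\iota$ is non-zero. This is the multilinear form of Abeasis's theorem \cite{Abe80}: the ideal of $\mathrm{Sym}(\mathrm{Sym}^2E)$ generated by $\mathsf S_{2\nu}E$ is the sum of the $\mathsf S_{2\nu'}E$ with $\nu'\supset\nu$.

\subsection{Twisted $K3$ surfaces}\label{s:tw} --- Let $X$ be a $K3$ surface, $B\in H^2(X,\Q)$, and $\alpha$ the associated Brauer class. We write $\tH(X,B)$ for the integral Mukai lattice with $(2,0)$-part $e^BH^{2,0}(X)$, and $\pt=(0,0,1)$; see \cite{HS05}. Its rational transcendental part is $e^BT(X)$, which we identify with $T(X)$. Let $A(X)\subset\CH_0(X)$ be the subspace of degree zero.

Twisted complexes have Chern characters in the rational Chow ring, well defined up to the exponential of a $\Q$-divisor (\cite{Huy19}, Section~2). For an equivalence $\Phi$ with kernel $P$, put $\Phi_t=\tau\circ\ch_2(P)\circ\tau$. This correspondence gives the action of $\Phi$ on both $A(X)$ and $T(X)$. A morphism $t(X)\to t(X')$ is determined by its action on $A(X)$, by the Bloch--Srinivas argument (see \cite{KMP07}).

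\subsection{Geometric functors}\label{s:geom} --- Call an equivalence or anti-equivalence \emph{geometric} if it identifies the distinguished components $\Stab^\dagger$ of the spaces of stability conditions. Examples are shifts, isomorphisms, the derived dual, tensor products with (twisted) line bundles, and the spherical twists in $\mathcal O_X$ (when $\alpha=1$) and in line bundles on $(-2)$-curves. Apart from isomorphisms, these act on $A(X)$ by $\pm1$, as does every spherical twist. Geometric equivalences preserve the orientation of the positive $4$-planes, and geometric anti-equivalences reverse it.

Let $\mathcal U\subset\Stab^\dagger$ be the open set where all skyscraper sheaves are stable of the same phase. We recall three facts from \cite{Bri08}, Sections 10--14, and \cite{BM14}, Sections 6 and 7. For the twisted case see also \cite{HMS08}, Section~3.1, and \cite{Yos06}.
\begin{itemize}
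\item[(S1)] For a primitive isotropic algebraic class $v$ and generic $\sigma\in\Stab^\dagger$, the moduli space $M_\sigma(v)$ is a $K3$ surface. Its twisted universal object defines a geometric equivalence sending $\pt$ to $v$. Near the large volume limit one obtains in this way the moduli spaces of stable twisted sheaves.
\item[(S2)] The space $\Stab^\dagger$ is covered by the translates of the closure of $\mathcal U$ under the group generated by squares of twists in spherical bundles and by twists in line bundles on $(-2)$-curves.
\item[(S3)] For $\sigma\in\mathcal U$, the stable objects of class $\pt$ are the even shifts of skyscraper sheaves.
\end{itemize}

The next lemma is a version of the twisted derived Torelli theorem \cite{HS06}. For untwisted surfaces its uniqueness statement is due to Huybrechts \cite{Huy10}.

\subsection{Lemma}\label{l:tor} --- \textit{Every Hodge isometry $\psi\colon\tH(X,B)\to\tH(X',B')$ is induced by a geometric functor, and the resulting map $\psi_A\colon A(X)\to A(X')$ depends only on $\psi$.}

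\textit{If $\psi(\pt)=\pm\pt$, then $\psi_A=\pm\varphi_*$. Here $\varphi\colon X\to X'$ is the unique isomorphism that agrees with $\psi$ on $H^2=\pt^\perp/\pt$ up to sign and the Weyl group.}

\begin{proof}
By (S1), existence reduces to the case $\psi(\pt)=\pm\pt$. After a shift, a dual and twists along $(-2)$-curves, $\psi$ fixes $\pt$ and respects the ample cones. By the Torelli theorem it then agrees on $H^2$ with an isomorphism $\varphi$. What remains is $e^c$ with $c\in H^2(X,\Z)$, which is induced by a change of $B$-field lift and a line bundle. This also gives the formula for $\psi_A$.

For uniqueness, let $\Phi$ be geometric and trivial on $\tH(X,B)$. It is covariant, since it preserves the orientation. By (S2) there is $\Psi$ in the group described there such that $\Psi^{-1}\Phi(\mathcal U)$ meets $\mathcal U$. The functor $\Psi^{-1}\Phi$ fixes $\pt$. By (S3) it is composed of an even shift, a line bundle and an automorphism. This automorphism acts on $H^2$ through the Weyl group, so it is the identity. Thus $\Phi$ is trivial on $A(X)$.
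\end{proof}

\subsection{Lemma}\label{l:red} --- \textit{For every equivalence $\Phi\colon D^b(X,\alpha)\to D^b(X',\alpha')$ there is a geometric equivalence $\Psi\colon D^b(X,\alpha'')\to D^b(X',\alpha')$, for some $\alpha''$, with $\Phi_t=\pm\Psi_t$.}

\begin{proof}
Take $\sigma\in\Stab^\dagger(X',\alpha')$ generic for all Mukai vectors. For $x$ in a dense open subset of $X$, the Harder--Narasimhan factors $E_i$ of $\Phi(\mathcal O_x)$ vary in families \cite{BLM21}. Mukai's lemma (\cite{HMS08}, Section~2) gives $\sum_i\ext^1(E_i,E_i)\le2$. Hence
\[
v(E_i)^2=\ext^1(E_i,E_i)-2\hom(E_i,E_i)\le0 .
\]
If the square is negative, $E_i$ is a sum of copies of a stable spherical object and does not depend on $x$. If it is zero, $E_i$ is simple with $\ext^1=2$. So there is at most one factor of this kind, and there is one because $\Phi$ is non-zero on $A(X)$.

Write the class of that factor as $mw$ with $w$ primitive, and let $\Psi$ be the equivalence attached to $M=M_\sigma(w)$. Up to shift, the factor is the image under $\Psi$ of a simple sheaf of length $m$, so $m=1$. We obtain a rational map $g\colon X\dashrightarrow M$ with $\Phi_t=\pm\Psi_t\circ g_*$. Then $g_*$ is an isometry on $T(X)$. So $g$ is dominant of degree one, and hence an isomorphism.
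\end{proof}

\section{Proof of Theorem~1}

\subsection{The invariant $\mu$} --- The space $K_d$ is an $\fS_d$-submodule of a module without multiplicities. It is therefore the sum of the $V_{2\nu}$ with $\nu$ in some set. Let $\mathcal K$ be the union of these sets over all $d$. It does not contain the empty partition. Since $\iota(K_{d-2})\subset K_d$, Section~\ref{s:match} shows that $\mathcal K$ is closed under adding a box.

To remove a box, define $c_x\colon B_d\to B_{d-2}$ by joining the points $d-1$ and $d$, a closed loop counting as a factor $x$. By \eqref{e:bv}, the map $c_b$ corresponds to multiplying by $\tau_{d-1,d}$ and pushing forward to $S^{d-2}$. So $c_b(K_d)\subset K_{d-2}$. Counting cycles gives
\[
G_{d-2}(x)\,c_x=\iota^*G_d(x),
\]
where $\iota^*$ is the adjoint of $\iota$. Let $\nu'$ be $\nu$ with the box $(i,j)$ added. Divide this polynomial identity by $h_\nu(x)$ and use \eqref{e:hw}. The component $V_{2\nu'}\to V_{2\nu}$ of $c_x$ is then $x+2j-i-1$ times that of $\iota^*$, which is non-zero. Consequently $\nu'\in\mathcal K$ implies $\nu\in\mathcal K$, unless $i=b+2j-1$.

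All removable boxes of a minimal element of $\mathcal K$ thus lie on the line $i=b+2j-1$. Two distinct removable boxes satisfy $(i-i')(j-j')<0$, so there is only one. The minimal element is therefore a rectangle with corner $(b+2\mu+1,\mu+1)$ for some $\mu\ge0$. These rectangles are nested. Hence $\mathcal K$ is either empty, in which case we set $\mu=\infty$, or consists of all partitions containing one such rectangle.

By irreducibility and Section~\ref{s:match}, any non-zero vector in the module attached to that rectangle generates all the $K_d$. Together with Section~\ref{s:ring}, this gives the presentation of $R(S^n)$.

\subsection{End of proof} --- If $S$ is finite-dimensional then $\wedge^{b+1}t(S)=0$, since this motive is finite-dimensional and has no cohomology \cite{Kim05}. The conjecture implies the same vanishing. The vanishing gives $K_{2b+2}\ne0$, hence $\mu=0$.

Conversely, suppose $\mu=0$. By \eqref{e:hw}, $K_d$ is the kernel of $G_d(b)$, which is the intersection matrix of the classes in $B_d$. So $B_d/K_d$ injects into cohomology. By Section~\ref{s:ring}, so does $R(S^n)$. In particular $\wedge^{b+1}t(S)=0$, and $S$ is finite-dimensional.

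Embed $\Q[\fS_r]$ in $B_{2r}$ as the span of the matchings between the first $r$ and the last $r$ points. For a partition $\lambda$ of $r$, we have $\mathsf S_\lambda t(S)=0$ exactly when the central idempotent $e_\lambda$ lies in $K_{2r}$. This forces $\mu<\infty$. Conversely, by the branching rule, $e_\lambda$ has components only in those $V_{2\nu}$ with $2\nu\supset\lambda$. So it lies in $K_{2r}$ when $\lambda$ is the rectangle with $b+2\mu+1$ rows and $2\mu+2$ columns. \qed

\subsection{Proof of the corollary} --- Let $E$ be a super vector space of dimension $(b+2\,|\,2)$ with a non-degenerate even supersymmetric form. The inverse form defines equivariant maps $B_d\to E^{\otimes d}$. Recall that $\mathsf S_\lambda E=0$ if and only if $\lambda_{b+3}\ge3$ \cite{BR87}.

Suppose $\mu\ge1$. Then $K_d=0$ for $d<4(b+3)$, so (a) fails. Moreover every $\nu\in\mathcal K$ contains the box $(b+3,2)$, so $K_d$ maps to zero in $E^{\otimes d}$. If $\lambda_{b+3}\le2$ then $e_\lambda$ does not map to zero, so (b) fails.

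Suppose $\mu=0$. Then $\wedge^{b+1}t(S)=0$, which gives (b). The tensor powers of the Frobenius superalgebra $\Q\oplus\NS(S)_\Q\oplus E\oplus\Q o$ satisfy \eqref{e:bv}, while $\wedge^{b+1}E\neq0$. So this relation does not follow from \eqref{e:bv}, which gives (a). \qed

\section{Proof of Theorem~2}

\subsection{Lattices and models} --- Put $L_0=\tH(S,0)$ and $V=L_0\otimes\Q=T\oplus N$, where $T=T(S)$ and $N$ is the algebraic part. Because $S$ is elliptic, $N$ contains an orthogonal sum $N_0=U_1\oplus U_2$ of rational hyperbolic planes, with $U_1=H^0\oplus H^4$ and $U_2\subset\NS(S)_\Q$. Let $e_i,f_i$ be the two isotropic lines of $U_i$. An isotropic line in $N$ is called a \emph{cusp}.

A \emph{model} of an even unimodular lattice $L\subset V$ is a triple $(X,B,m)$, where $m\colon\tH(X,B)\to L$ is a Hodge isometry. Its cusp is the line through $m(\pt)$.

Every $L$ has a model with any given cusp $f$. Indeed, split off a hyperbolic plane containing a generator of $f\cap L$, and call this generator $(0,0,1)$. Some cusp is not orthogonal to $f$, and it is spanned by $e^B(1,0,0)$ with $B$ rational. The period then has the form $e^B(0,\omega,0)$. The surjectivity of the period map provides $X$, which is projective since $N$ has two positive directions.

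Lemma~\ref{l:tor} identifies the groups $A(X)$ of all models of $L$, compatibly with composition. We denote the resulting space by $A(L)$. Each identification is induced by an isogeny which respects the maps $m\colon T(X)\to T$ up to sign.

\subsection{Two kinds of symmetries}\label{s:sym} --- A \emph{lift} of $g\in\rO(V)$ is a collection of isomorphisms $A(L)\to A(gL)$, one for each $L$, each taken up to a rational scalar. Lifts can be composed, and they form a group.

An element $h\in\rO(N)$, extended by the identity on $T$, turns a model $(X,B,m)$ of $L$ into the model $(X,B,hm)$ of $hL$. The identity of $A(X)$ defines a lift $\hat h$.

For a cusp $f$, let $\mathcal E_f\subset\rO(V)$ be the group of Eichler transformations, that is, of isometries trivial on $f$ and on $f^\perp/f$. Given $u\in\mathcal E_f$, choose a model $(X,B,m)$ of $L$ with cusp $f$. Then $u=me^{-\beta}m^{-1}$ for some $\beta\in H^2(X,\Q)$, and
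\[
(X,\;B+\beta,\;me^{-\beta})
\]
is a model of $uL$. The identity of $A(X)$ defines a lift $\hat u$, which is a change of Brauer class. It does not depend on the model. Indeed, by Lemma~\ref{l:tor}, the comparison of two models with cusp $f$ depends up to sign only on the induced isometry of $H^2$, which $u$ does not alter.

The maps $h\mapsto\hat h$ and $u\mapsto\hat u$ are homomorphisms on $\rO(N)$ and on each $\mathcal E_f$, and conjugation by $\hat h$ takes $\hat{\mathcal E}_f$ to $\hat{\mathcal E}_{hf}$. The two lifts of an element $u\in\mathcal E_f\cap\rO(N)$ agree. This follows from Lemma~\ref{l:tor}, applied to the models $(X,B,um)$ and $(X,B+\beta,um)$.

Let $\cG$ be the group generated by all these lifts. The next proposition provides the only other relations we need.

\subsection{Proposition}\label{p:plane} --- \textit{Let $\Pi\subset N$ be a totally isotropic plane. The subgroup of $\cG$ generated by the $\hat{\mathcal E}_f$ with $f\subset\Pi$ maps injectively to $\rO(V)$.}

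\begin{proof}
A model $(X,B,m)$ with cusp in $\Pi$ determines an isotropic line $m^{-1}(\Pi)/\pt$ in $\NS(X)_\Q$. Call the model \emph{adapted} if this line contains a non-zero nef class, and hence the fibre class $F$ of an elliptic fibration. Reflections in $(-2)$-curves make any such model adapted without changing its cusp.

Let $J(X)$ be the Jacobian fibration, which is a $K3$ surface. The group $A(X)$ is spanned by divisors of degree zero on smooth fibres. Sending such a divisor $D$ to the difference of the points $[D]$ and $0$ of the corresponding fibre of $J(X)$ defines an isomorphism $j_X\colon A(X)\to A(J(X))$. It is induced by an isomorphism of transcendental motives (cf.\ \cite{BKL76}). Call a map $A(X)\to A(X')$ \emph{fibred} if it is a non-zero multiple of $j_{X'}^{-1}g_*j_X$, where $g\colon J(X)\to J(X')$ is an isomorphism respecting the fibrations and the zero sections.

We claim that the identification between two adapted models $X,X'$ of the same lattice is fibred. If the cusps agree, it is $\pm\varphi_*$ as in Lemma~\ref{l:tor}. The nef classes $\varphi_*F$ and $F'$ lie in one Weyl orbit, so they are equal, and the claim follows.

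If the cusps differ, the cusp of $X'$ is spanned by a primitive vector $v=(0,aF,c)\in\tH(X,B)$ with $a>0$. Let $Y$ be the moduli space of stable twisted sheaves of class $v$, for a generic choice of stability. By (S1), $Y$ is a model with the same cusp as $X'$. The sheaves $P_y$ it parametrizes are supported on fibres. Taking supports gives an elliptic fibration of $Y$ over the same base, which makes $Y$ adapted.

The Brauer class is trivial on a smooth fibre $X_p$. So the general fibre $Y_p$ is a moduli space of stable bundles on $X_p$. By Atiyah \cite{Ati57}, the map
\[
y-y'\longmapsto\det P_y\otimes(\det P_{y'})^{-1}
\]
is an isomorphism between the Jacobians of $Y_p$ and $X_p$. It is canonical, so it defines a birational map $J(Y)\to J(X)$, which is an isomorphism. On the other hand, the equivalence sends the zero-cycle $y-y'$ to $\ch_2(P_y)-\ch_2(P_{y'})$, the push-forward of this same divisor class. Thus $A(Y)\to A(X)$ is fibred. The first case applies to $Y$ and $X'$, and the claim is proved.

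A change of Brauer class takes an adapted model to an adapted model with the same fibration. Now take a word in the $\hat{\mathcal E}_f$, $f\subset\Pi$, with trivial image in $\rO(V)$, and an adapted model $X$ of any lattice $L$. By the claim, the word acts on $A(X)$ as a multiple of $j_X^{-1}g_*j_X$. Here $g$ is an automorphism of $J(X)$ fixing the fibre class and the zero section, so it has finite order.

The word is also induced by an isogeny acting on $T(X)$ by $\pm1$. By Section~\ref{s:tw}, $g$ acts on the holomorphic $2$-form by a rational number, which must be $\pm1$. The fibrewise inversion acts by $-1$ on the $2$-form and on $A(J(X))$. After composing with it we may assume that $g$ is symplectic. A symplectic automorphism of finite order of a $K3$ surface acts trivially on $\CH_0$, by Voisin \cite{Voi12} and Huybrechts \cite{Huy12}. So the word acts on $A(L)$ by a scalar.
\end{proof}

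The next step is pure group theory, in the spirit of Steinberg's presentations.

\subsection{Proposition}\label{p:group} --- \textit{The map $\cG\to\rO(V)$ is an isomorphism.}

\begin{proof}
We regard $\rO(N)$ as a subgroup of $\cG$. Put $W=U_1^\perp\subset V$. Write $u(x)$ and $v(x)$, with $x\in W$, for the elements of $\hat{\mathcal E}_{f_1}$ and $\hat{\mathcal E}_{e_1}$.

Recall that the orthogonal group of a non-degenerate quadratic space $U\oplus W'$, with $U$ a hyperbolic plane, is generated by $\rO(U)$ and the Eichler groups of the two isotropic lines of $U$. Apply this to $N$, and use that $\rO(N)$ is transitive on cusps. We find that $\cG$ is generated by $\rO(U_1)$ and $v(W)$. Applying it to $V$ shows that $\cG\to\rO(V)$ is onto. Let $Z$ be the kernel.

\emph{Step 1: $Z$ is central.} Let $M\subset\cG$ be generated by $\rO(U_2)$ and the lifts of those elements of $\mathcal E_{e_2}$ and $\mathcal E_{f_2}$ that are trivial on $U_1$. It maps onto $\rO(W)$, and it commutes with $\rO(U_1)$ by Section~\ref{s:sym}. Apply Proposition~\ref{p:plane} to the four planes spanned by an isotropic line of $U_1$ and one of $U_2$. This gives
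\begin{equation}\label{e:conj}
gu(x)g^{-1}=u(gx),\qquad gv(x)g^{-1}=v(gx)\qquad(g\in M).
\end{equation}
Hence $Z\cap M$ is central in $\cG$. Moreover $P=u(W)\cdot\mathrm{SO}(U_1)\cdot M$ is a subgroup stabilizing $f_1$, and $Z\cap P=Z\cap M$.

Fix $s\in\rO(U_1)$ exchanging $e_1$ and $f_1$. For anisotropic $x\in W$ we have $sv(x)f_1=v(x')f_1$, where $x'$ is a fixed multiple of $x/x^2$. We claim that
\[
sv(x)P=v(x')P .
\]
If $x\in U_2$, this is an identity in $\rO(N_0)$, in which the stabilizer of $f_1$ is contained in $P$. By Witt's theorem every anisotropic $x$ is $M$-conjugate to a vector of $U_2$. So the general case follows from \eqref{e:conj}.

Thus each generator of $\cG$ sends the coset $v(x)P$, for general $x$, to a coset $v(x'')P$, and $x\mapsto x''$ is birational. The same then holds for every $z\in\cG$. If $z\in Z$, comparing the images of $f_1$ gives $x''=x$. So $v(x)^{-1}zv(x)$ lies in $Z\cap P$, and $z$ is central.

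\emph{Step 2: lifting reflections.} Let $a\in V$ be anisotropic. By Witt's theorem $a=ga_0$ with $a_0\in N_0$ and $g\in\cG$. Put $r_a=gs_{a_0}g^{-1}$, where $s_{a_0}\in\rO(N_0)$ is the reflection in $a_0$.

This does not depend on the choices. Two choices of $a_0$ are conjugate under $\rO(N_0)$, so it suffices to show that any $g$ fixing $a_0$ commutes with $s_{a_0}$. By Step~1, the commutator with $s_{a_0}$ defines a homomorphism $\rO(a_0^\perp)\to Z$. It is trivial on reflections in vectors of $a_0^\perp\cap N_0$. That space contains a hyperbolic plane, so every reflection of $a_0^\perp$ is conjugate to one of these. Hence the homomorphism is trivial.

The $r_a$ generate a normal subgroup containing $\rO(N_0)$. By \eqref{e:conj} it contains $v(W)$, so it equals $\cG$. Every plane in $V$, degenerate or not, can be moved into $N_0$ by Witt's theorem. Therefore the $r_a$ satisfy all relations among reflections in coplanar vectors.

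\emph{Step 3: these relations suffice.} This is a theorem of Becken \cite{Bec62}, and we include a short argument. Let $z=r_{a_k}\cdots r_{a_1}\in Z$, with all $a_i$ in a non-degenerate subspace $V'$. We show that $z=1$ by induction on $\dim V'$. Dimension at most $2$ is covered by Step~2, so assume $\dim V'\ge3$.

Choose an anisotropic $y_0\in V'$ such that the vectors $y_i=s_{a_i}y_{i-1}$ satisfy $y_i\ne y_{i-1}$. We have $y_k=y_0$. The affine quadric $x^2=y_0^2$ in $V'$ is irreducible, with Zariski dense rational points. So it has a rational point $x$ for which all $c_i=x-y_i$ are anisotropic.

The vectors $c_i$, $a_i$ and $c_{i-1}$ are coplanar. Their product in the Clifford algebra is a vector $d_i$ of their span, so
\[
r_{c_i}r_{a_i}r_{c_{i-1}}=r_{d_i}.
\]
The left side sends $x$ to $y_{i-1}$, then to $y_i$, and then back to $x$. Hence $d_i\perp x$. So $r_{c_0}zr_{c_0}=r_{d_k}\cdots r_{d_1}$ involves only vectors of $x^\perp\cap V'$, and it is trivial by induction.
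\end{proof}

\subsection{Proof of (i)} --- The isogenies from $S$ to itself form a group. Let $\gamma$ be one that is trivial on $T$. We must show that $\gamma=\tau$. By Lemma~\ref{l:red}, we may assume that $\gamma$ is composed of geometric equivalences.

Follow the chain, starting from the model $(S,0,\id)$ of $L_0$. An equivalence replaces a model by another model of the same lattice. A change of Brauer class applies some $\hat u$. We end with a model $(S,0,h)$ of a lattice $gL_0$, where $g\in\cG$ is the product of these $\hat u$. The Hodge isometry $h$ of $V$ is trivial on $T$, because $\gamma$ is. So $h\in\rO(N)$. The element $\hat h^{-1}g\in\cG$ stabilizes $L_0$, and it acts on $A(L_0)=A(S)$ as $\gamma$, up to a scalar.

The group $\rO(L_0)$ is generated by the integral elements of $\mathcal E_{e_1}$, $\mathcal E_{f_1}$ and $\rO(U_1)$. This is a theorem of Wall; see \cite{GHS09}, Section~3. The integral elements of $\mathcal E_{f_1}$, and the element $-1\in\rO(U_1)$, preserve the cusp $f_1$ and are trivial on $H^2(S)$. Their lifts act on $A(L_0)$ by scalars, by Lemma~\ref{l:tor}. The reflection in $(1,0,1)$ is induced by the spherical twist in $\mathcal O_S$, so its lift acts by a scalar too. This reflection conjugates $\mathcal E_{f_1}$ to $\mathcal E_{e_1}$, and together with $-1$ it generates the integral part of $\rO(U_1)$.

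By Proposition~\ref{p:group}, $\hat h^{-1}g$ is a product of these lifts. So $\gamma$ acts on $A(S)$ by a scalar, and by Section~\ref{s:tw} it is a multiple of $\tau$. The action on $T$ shows that $\gamma=\tau$. \qed

\subsection{Proof of (ii)} --- Since $\tR(S^n)$ contains $R(S^n)$, injectivity implies finite-dimensionality. Conversely, assume that $S$ is finite-dimensional.

The Hodge endomorphisms of $T$ form a number field. So the Hodge isometries of finite order form a finite cyclic group $C$. Each lifts to an isogeny by \cite{Huy19}, and the lift is unique by (i). Thus $C$ acts on $t(S)$. The transpose of an isogeny is an isogeny, so by (i) transposition corresponds to inversion in $C$. If $C=\{\pm1\}$, then $\tR(S^n)=R(S^n)$ and Theorem~1 applies.

Otherwise, extend coefficients to $\C$ and write $\tau=\sum_\chi\tau^\chi$ and $t(S)=\bigoplus_\chi t_\chi$, over the characters of $C$. By finite-dimensionality, $t_\chi=0$ unless $\chi$ occurs in $T_\C$. The characters that occur are faithful, so $\chi\ne\chi^{-1}$, and they all have the same multiplicity $r$. The transpose of $\tau^\chi$ is $\tau^{\chi^{-1}}$.

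Apply elements of $C$ to the factors in \eqref{e:bv}. This shows that $\tR(S^n)_\C$ is spanned by monomials in the $o_i$, $l^s_i$ and $\tau^\chi_{i,j}$ with no repeated index. As in Section~\ref{s:ring}, projectors reduce us to combinations of monomials in the $\tau^\chi_{i,j}$ alone, with a prescribed character at each index. These form the image of
\[
\bigotimes_{\{\chi,\chi^{-1}\}}\C[\fS_{d_\chi}]\longrightarrow\mathrm{End}\Big(\bigotimes_{\{\chi,\chi^{-1}\}}t_\chi^{\otimes d_\chi}\Big)
\]
for suitable integers $d_\chi$. By Schur--Weyl duality, the kernel of the action on cohomology is the ideal generated by the antisymmetrizers on $r+1$ letters in the various factors. These already vanish in the Chow group, since $\wedge^{r+1}t_\chi=0$. \qed

\subsection{Final remarks} --- (i) \ The existence of an elliptic fibration depends only on the quadratic space $\NS(S)_\Q$, so it is preserved by isogenies. Theorem~2(i) therefore says that, for elliptic $K3$ surfaces, the lifts of \cite{Huy19} are unique and compatible with composition.

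(ii) \ The bound $4b+11$ in the corollary is the limit of arguments that use only \eqref{e:bv} and push-forwards. The superalgebra built from $E$ satisfies a new relation on $4b+12$ factors, and yet $\wedge^{b+1}E\ne0$. Excluding $\mu>0$ for a given surface requires geometric input.

(iii) \ When $S$ is elliptic with complex multiplication, Theorem~2(i) gives an action on $t(S)$ of the infinite group of all Hodge isometries of $T$. To admit all of them in $\tR(S^n)$, one would need the additive relations among these isometries to hold modulo rational equivalence. We have not proved this.

\begin{thebibliography}{BLM21}
\bibitem[Abe80]{Abe80} S.~Abeasis, \emph{Gli ideali $GL(V)$-invarianti in $S(S^2V)$}, Rend. Mat. (6) \textbf{13} (1980).
\bibitem[Ati57]{Ati57} M.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957).
\bibitem[BLM21]{BLM21} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES \textbf{133} (2021).
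\bibitem[BM14]{BM14} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014).
\bibitem[BV04]{BV04} A.~Beauville and C.~Voisin, \emph{On the Chow ring of a $K3$ surface}, J. Algebraic Geom. \textbf{13} (2004).
\bibitem[Bec62]{Bec62} S.~Becken, \emph{Spiegelungsrelationen in orthogonalen Gruppen}, J. reine angew. Math. \textbf{210} (1962).
\bibitem[BR87]{BR87} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987).
\bibitem[BKL76]{BKL76} S.~Bloch, A.~Kas and D.~Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. \textbf{33} (1976).
\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on $K3$ surfaces}, Duke Math. J. \textbf{141} (2008).
\bibitem[Bus19]{Bus19} N.~Buskin, \emph{Every rational Hodge isometry between two $K3$ surfaces is algebraic}, J. reine angew. Math. \textbf{755} (2019).
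\bibitem[CL26]{CL26} Z.~Chen and Z.~Li, \emph{Bloch's conjecture for derived autoequivalences of $K3$ surfaces}, arXiv:2610.39368.
\bibitem[Cou18]{Cou18} K.~Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory}, Selecta Math. \textbf{24} (2018).
\bibitem[FF26]{FF26} S.~Floccari and L.~Fu, \emph{The hyper-Kummer construction}, arXiv:2607.07528.
\bibitem[FLV21]{FLV21} L.~Fu, R.~Laterveer and C.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, J. \'Ec. polytech. Math. \textbf{8} (2021).
\bibitem[GHS09]{GHS09} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009).
\bibitem[HW89]{HW89} P.~Hanlon and D.~Wales, \emph{On the decomposition of Brauer's centralizer algebras}, J. Algebra \textbf{121} (1989).
\bibitem[Huy10]{Huy10} D.~Huybrechts, \emph{Chow groups of $K3$ surfaces and spherical objects}, J. Eur. Math. Soc. \textbf{12} (2010).
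\bibitem[Huy12]{Huy12} D.~Huybrechts, \emph{Symplectic automorphisms of $K3$ surfaces of arbitrary finite order}, Math. Res. Lett. \textbf{19} (2012).
\bibitem[Huy19]{Huy19} D.~Huybrechts, \emph{Motives of isogenous $K3$ surfaces}, Comment. Math. Helv. \textbf{94} (2019).
\bibitem[HMS08]{HMS08} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Stability conditions for generic $K3$ categories}, Compos. Math. \textbf{144} (2008).
\bibitem[HS05]{HS05} D.~Huybrechts and P.~Stellari, \emph{Equivalences of twisted $K3$ surfaces}, Math. Ann. \textbf{332} (2005).
\bibitem[HS06]{HS06} D.~Huybrechts and P.~Stellari, \emph{Proof of C\u{a}ld\u{a}raru's conjecture}, appendix to \cite{Yos06}.
\bibitem[KMP07]{KMP07} B.~Kahn, J.~Murre and C.~Pedrini, \emph{On the transcendental part of the motive of a surface}, in Algebraic cycles and motives, Vol.~2, Cambridge Univ. Press, 2007.
\bibitem[Kim05]{Kim05} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005).
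\bibitem[LYZ]{LYZ} Z.~Li, X.~Yu and R.~Zhang, \emph{Bloch's conjecture for (anti-)autoequivalences on $K3$ surfaces}, preprint, 2023.
\bibitem[MN22]{MN22} D.~Maulik and A.~Negu\c{t}, \emph{Lehn's formula in Chow and conjectures of Beauville and Voisin}, J. Inst. Math. Jussieu \textbf{21} (2022).
\bibitem[OAI26]{OAI26} OpenAI, \emph{Algebraicity of Kuga--Satake correspondences for $K3$ surfaces}, preprint, October 2026, github.com/openai/math.
\bibitem[Voi08]{Voi08} C.~Voisin, \emph{On the Chow ring of certain algebraic hyper-K\"ahler manifolds}, Pure Appl. Math. Q. \textbf{4} (2008).
\bibitem[Voi12]{Voi12} C.~Voisin, \emph{Symplectic involutions of $K3$ surfaces act trivially on $\CH_0$}, Doc. Math. \textbf{17} (2012).
\bibitem[Yin15]{Yin15} Q.~Yin, \emph{Finite-dimensionality and cycles on powers of $K3$ surfaces}, Comment. Math. Helv. \textbf{90} (2015); arXiv:1404.0171.
\bibitem[Yos06]{Yos06} K.~Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. \textbf{45} (2006).
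\end{thebibliography}

\end{document}
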